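\documentclass{amsart}
\usepackage{amssymb}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a Minkowski type inequality]{A short proof of a Minkowski type inequality for manifolds with positive spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu and Wang bounded the volume of a compact smooth domain by a boundary integral of the mean curvature, in any complete manifold of dimension $n\geq 5$ with $\mathrm{Ric}\geq -(n-1)$ and sufficiently large bottom spectrum. We give a short proof, which rests on one pointwise inequality and needs no gradient or decay estimates for harmonic functions. The same argument covers dimension four and the optimal range $\lambda_1>n-2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected complete Riemannian manifold. Its bottom spectrum $\lambda_1(M)$ is the largest constant such that
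\begin{equation}\label{P}
\lambda_1(M)\int_M v^2\leq \int_M|\nabla v|^2
\end{equation}
for all $v\in C_c^\infty(M)$, or equivalently, by completeness, for all $v\in W^{1,2}(M)$.

When $\mathrm{Ric}\geq -(n-1)$, Cheng \cite{C} proved that $\lambda_1(M)\leq (n-1)^2/4$, and Li and Wang \cite{LW1, LW2} showed that a large bottom spectrum restricts the ends of $M$. A borderline example in their work, with $\lambda_1=n-2$, is the warped product
\begin{equation}\label{model}
\mathbb{R}\times N^{n-1},\qquad g=dt^2+\cosh^2(t)\,g_N,
\end{equation}
where $N$ is compact and $\mathrm{Ric}_N\geq -(n-2)$.

Under the same curvature bound, Munteanu and Wang \cite[Theorem 1.4]{MW} found an analogue of Minkowski's inequality that requires no convexity.

\begin{theorem}[Munteanu-Wang]\label{MW}
Suppose that $(M^n,g)$ is complete, $n\geq 5$, $\mathrm{Ric}\geq -(n-1)$, and $\lambda_1(M)\geq \left(\frac{n-2}{n-1}\right)^2(2n-3)$. Then every compact smooth domain $\Omega\subset M$, with boundary mean curvature $H$, satisfies
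\begin{equation*}
\frac23\sqrt n\,\lambda_1(M)\,\mathrm{Vol}(\Omega)\leq \int_{\partial\Omega}|H|^{\frac{2n-3}{n-1}}.
\end{equation*}
\end{theorem}

The aim of this note is a simpler proof of this theorem. With no additional work, it gives the following stronger statement. Here $H$ is the sum of the principal curvatures, with the sign that is positive for a Euclidean ball, and $H_+=\max\{H,0\}$.

\begin{theorem}\label{A}
Suppose that $(M^n,g)$ is complete, $n\geq 4$, $\mathrm{Ric}\geq -(n-1)$, and $\lambda:=\lambda_1(M)>n-2$. Then every compact smooth domain $\Omega\subset M$ satisfies
\begin{equation*}
\frac{7}{10}\sqrt n\,\min\{\lambda,\ 5(\lambda-n+2)\}\,\mathrm{Vol}(\Omega)\leq \int_{\partial\Omega}H_+^{\frac{2n-3}{n-1}}.
\end{equation*}
\end{theorem}

To recover Theorem \ref{MW}, note that its hypotheses give
\begin{equation*}
\frac{\lambda}{n-2}\geq \frac{n-2}{n-1}\cdot\frac{2n-3}{n-1}\geq \frac34\cdot\frac74>\frac54,
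\end{equation*}
so that the minimum in Theorem \ref{A} equals $\lambda$.

The range $\lambda>n-2$ cannot be enlarged. As observed in \cite{MW}, the slabs $\{0\leq t\leq \varepsilon\}$ in \eqref{model} rule out any such inequality: their volume has order $\varepsilon$, while the boundary integral is $o(\varepsilon)$. The case $n=4$ was left open in \cite{MW}.

Let us describe the proof and what it owes to earlier work. As in \cite{MW}, we take the capacitary potential $u$ of $\Omega$ and start from the inequality
\begin{equation}\label{B}
\Delta|\nabla u|^\alpha\geq -(n-2)|\nabla u|^\alpha,\qquad \alpha=\frac{n-2}{n-1},
\end{equation}
used by Li and Wang \cite{LW1} and based on Yau's refined Kato inequality \cite{Yau}. The plan of integrating \eqref{B} and comparing with \eqref{P}, as well as the estimate of the boundary term, come from \cite{MW}. There, \eqref{B} is multiplied by one power of $u$ and a Poincar\'e inequality is applied to another. The two results are then matched by interpolation and an optimization in three parameters.

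We use a single function $\phi=\Phi(u)$ for both purposes. The profile $\Phi$ is chosen so that $\phi=|\nabla u|^\alpha$ on an end $\{t\geq a\}$ of \eqref{model}, where \eqref{B} is an equality. On a general manifold, the quotient $w=|\nabla u|^\alpha/\phi$ then satisfies
\begin{equation*}
\operatorname{div}(\phi^2\nabla w)\geq -\phi\,\Delta\phi-(n-2)\phi^2.
\end{equation*}
Integrated over $M\setminus\Omega$, the left side produces the mean curvature, and the right side controls $\mathrm{Vol}(\Omega)$ by \eqref{P}. Moreover, $\phi$ and $|\nabla u|^\alpha$ are square integrable, so an ordinary cut-off justifies the integration.

Besides the interpolation, this removes the following ingredients of \cite{MW}: the positive eigenfunction and the Poincar\'e inequality with boundary term, the classification of ends and the exponential decay estimates, the gradient estimate for harmonic functions, and the second derivative estimates between level sets. We need only the Bochner formula, the maximum principle, and standard facts on Sobolev spaces and elliptic regularity.

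Reparametrizing a harmonic function by means of a model space is a known device; see Colding \cite{Co} and the fake distance of Mari, Rigoli and Setti \cite{MRS}. So is the derivation of mean curvature inequalities from a divergence inequality for the potential \cite{AFM, AM, CM}. The identity \eqref{energy} below is a case of the co-area identity of \cite{LW3}, for which we give a direct proof. Recently Jin, L\"u and Yin \cite{JLY} used the model \eqref{model}, together with the distance function, to bound the capacity of domains with $0\leq H<n-1$.

Section 2 contains the complete proof of Theorem \ref{A}.

\section{Minkowski inequality}

Let $M$ and $\Omega$ be as in Theorem \ref{A}, and write
\begin{equation*}
m=n-2,\qquad \alpha=\frac{m}{m+1},\qquad E=\overline{M\setminus\Omega},\qquad \Sigma=\partial\Omega.
\end{equation*}
Let $\nu$ be the unit normal of $\Sigma$ pointing into $\Omega$. Derivatives on $\Sigma$ are taken from the side of $E$. The cut-off function
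\begin{equation*}
\psi=\min\left\{1,\ \big(2-d(\cdot,\Omega)/R\big)_+\right\}
\end{equation*}
has compact support, equals $1$ on $\Omega$, satisfies $|\nabla\psi|\leq 1/R$, and increases to $1$ as $R\to\infty$.

Fix a constant $k>0$, to be chosen at the end, and set
\begin{equation*}
q(t)=\sqrt{k^2+m^2\left(t^{-2/m}-1\right)}\quad (0<t\leq 1),\qquad Q=\int_0^1q(t)\,dt.
\end{equation*}
(In the model, $k=m\tanh a$.) Clearly $Q>k$, and $Q$ is finite because $m\geq 2$. Since $t^{-2/m}-1\geq \frac2m\ln\frac1t$, we also have
\begin{equation}\label{Q}
Q\geq \sqrt{2m}\int_0^1\sqrt{\ln(1/t)}\,dt=\sqrt{\frac{\pi m}{2}}>\frac54\sqrt m.
\end{equation}

By \eqref{P}, the Dirichlet integral defines an equivalent Hilbert norm on $W^{1,2}(M)$. It therefore has a unique minimizer $u$ among the functions in $W^{1,2}(M)$ that equal $b=\int_0^1dt/q(t)$ on $\Omega$. Truncation shows that $0\leq u\leq b$. On $E$, the function $u$ is harmonic and smooth up to $\Sigma$. It is positive by the strong maximum principle, as every component of $E$ meets $\Sigma$. On $\Sigma$ we have $\nabla u=|\nabla u|\,\nu$. We allow $u$ to be constant on some components of $E$.

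Define $\phi:M\to(0,1]$ and $w:E\to[0,\infty)$ by
\begin{equation*}
u=\int_0^{\phi}\frac{dt}{q(t)},\qquad w=\frac{|\nabla u|^\alpha}{\phi}.
\end{equation*}
Then $\phi=1$ on $\Omega$ and $\nabla\phi=q(\phi)\nabla u$, so $\phi_\nu=k|\nabla u|$ on $\Sigma$. From $qq'=-m\,t^{-1-2/m}$ and $2/\alpha=2+2/m$ we get
\begin{equation}\label{phi}
\Delta\phi=-m\,\phi^{-1-2/m}|\nabla u|^2=-m\,w^{2/\alpha}\phi\quad\text{on }E.
\end{equation}

We estimate the integral of $\phi^2w^{2/\alpha}$ from both sides. The lower bound comes from the spectrum.

\begin{lemma}\label{lower}
The function $\phi$ is square integrable, and
\begin{equation*}
\left(1-\frac kQ\right)\lambda\int_M\phi^2\leq m\int_E\phi^2w^{2/\alpha}<\infty.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\zeta=\int_\Sigma|\nabla u|$. If $v\in W^{1,2}(M)$ equals a constant $c$ on $\Omega$, then $v-c\psi$ is an admissible variation of the minimizer $u$. Hence
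\begin{equation}\label{flux}
\int_E\langle\nabla u,\nabla v\rangle=c\int_E\langle\nabla u,\nabla\psi\rangle=c\,\zeta.
\end{equation}
For $0<\delta<1$, let $\phi_\delta=(\phi-\delta)_+$ and $v=\int_\delta^{\delta+\phi_\delta}q(t)\,dt$. Both are Lipschitz functions of $u$ that vanish at $u=0$, so both lie in $W^{1,2}(M)$. As $\langle\nabla u,\nabla v\rangle=|\nabla\phi_\delta|^2$, we obtain from \eqref{P} and \eqref{flux} that
\begin{equation*}
\lambda\int_M\phi_\delta^2\leq\int_E|\nabla\phi_\delta|^2=\zeta\int_\delta^1q(t)\,dt.
\end{equation*}
By monotone convergence as $\delta\to0$,
\begin{equation}\label{energy}
\lambda\int_M\phi^2\leq\int_E|\nabla\phi|^2=Q\zeta<\infty.
\end{equation}
Now multiply \eqref{phi} by $\psi\phi$ and integrate by parts:
\begin{equation*}
m\int_E\psi\,\phi^2w^{2/\alpha}=\int_E\psi|\nabla\phi|^2-k\zeta+\int_E\phi\langle\nabla\phi,\nabla\psi\rangle.
\end{equation*}
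The last term is $O(1/R)$ by \eqref{energy}. Letting $R\to\infty$ gives $m\int_E\phi^2w^{2/\alpha}=(Q-k)\zeta$, and the lemma follows from \eqref{energy}.
\end{proof}

The upper bound comes from the Ricci curvature.

\begin{lemma}\label{upper}
We have
\begin{equation*}
m\int_E\phi^2\left(w^{2/\alpha}-1\right)\leq\frac12\left(\frac{\alpha}{2k}\right)^{\alpha}\int_\Sigma H_+^{1+\alpha}.
\end{equation*}
\end{lemma}

\begin{proof}
We first compute at points where $w>0$, beginning with the proof of \eqref{B}. In an orthonormal frame with $e_1=\nabla u/|\nabla u|$, the equation $\Delta u=0$ gives
\begin{equation*}
|\nabla^2u|^2\geq u_{11}^2+2\sum_{j>1}u_{1j}^2+\frac{u_{11}^2}{n-1}\geq\frac{n}{n-1}\big|\nabla|\nabla u|\big|^2.
\end{equation*}
The Bochner formula $\frac12\Delta|\nabla u|^2=|\nabla^2u|^2+\mathrm{Ric}(\nabla u,\nabla u)$ therefore yields
\begin{equation*}
|\nabla u|\,\Delta|\nabla u|\geq(1-\alpha)\big|\nabla|\nabla u|\big|^2-(n-1)|\nabla u|^2,
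\end{equation*}
which is \eqref{B} by the chain rule. Together with \eqref{phi}, it shows that
\begin{equation}\label{key}
\operatorname{div}(\phi^2\nabla w)=\phi\,\Delta|\nabla u|^\alpha-|\nabla u|^\alpha\Delta\phi\geq m\,\phi^2\,w\left(w^{2/\alpha}-1\right).
\end{equation}
On $\Sigma$, the equation $\Delta u=0$ reads $|\nabla u|_\nu=H|\nabla u|$. Hence
\begin{equation}\label{bdry}
w_\nu=\alpha H|\nabla u|^\alpha-k|\nabla u|^{1+\alpha}\leq\frac12\left(\frac{\alpha}{2k}\right)^\alpha H_+^{1+\alpha}.
\end{equation}
Indeed, the maximum of $\alpha H_+x^\alpha-kx^{1+\alpha}$ over $x\geq0$ is $\frac{\alpha}{1+\alpha}H_+x_0^\alpha$, attained at $x_0=\frac{\alpha}{1+\alpha}\cdot\frac{\alpha H_+}{k}$, and $\frac{\alpha}{1+\alpha}\leq\frac12$.

To integrate \eqref{key}, we insert a weight that takes care of both the critical points of $u$ and the cut-off error. For $\varepsilon>0$ let
\begin{equation*}
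\eta=e^{\varepsilon(1-1/w)}\leq e^\varepsilon,\qquad X=\eta\,\phi^2\nabla w.
\end{equation*}
The function $w^{2/\alpha}=|\nabla u|^2\phi^{-2/\alpha}$ is smooth on $E$, and $\eta$, as a function of $w^{2/\alpha}$, vanishes to infinite order at $0$. So $X$ extends smoothly to $E$, with $X=0$ and $\operatorname{div}X=0$ where $w=0$.

Observe that $\eta w-1$ and $w^{2/\alpha}-1$ have the same sign. Thus
\begin{equation*}
\eta\,w\left(w^{2/\alpha}-1\right)\geq w^{2/\alpha}-1.
\end{equation*}
Using this with \eqref{key} and completing a square, we find
\begin{align*}
\operatorname{div}(\psi^2X)&=\psi^2\eta\operatorname{div}(\phi^2\nabla w)+\eta\,\phi^2\left(\varepsilon\,\psi^2\frac{|\nabla w|^2}{w^2}+2\psi\langle\nabla\psi,\nabla w\rangle\right)\\
&\geq m\,\psi^2\phi^2\left(w^{2/\alpha}-1\right)-\frac{e^\varepsilon}{\varepsilon}\,\phi^2w^2|\nabla\psi|^2.
\end{align*}
The resulting inequality also holds where $w=0$, since its left side vanishes there. By the divergence theorem,
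\begin{equation*}
m\int_E\psi^2\phi^2\left(w^{2/\alpha}-1\right)\leq\int_\Sigma\langle X,\nu\rangle+\frac{e^\varepsilon}{\varepsilon R^2}\int_E\phi^2w^2.
\end{equation*}
Here $\langle X,\nu\rangle$ is at most $e^\varepsilon$ times the right side of \eqref{bdry}. The functions $\phi^2$ and $\phi^2w^{2/\alpha}$ are integrable by Lemma \ref{lower}, and so is $\phi^2w^2$, because $w^2\leq1+w^{2/\alpha}$. Let $R\to\infty$ and then $\varepsilon\to0$.
\end{proof}

It remains to choose $k$.

\begin{proof}[Proof of Theorem \ref{A}]
Let
\begin{equation*}
\theta=\min\left\{\frac15,\ 1-\frac m\lambda\right\},\qquad k=\frac54\,\theta\sqrt m.
\end{equation*}
Then $k/Q\leq\theta$ by \eqref{Q}, and $(1-\theta)\lambda\geq m$. Since $\phi=1$ on $\Omega$, the two lemmas give
\begin{equation}\label{final}
\frac45\,\lambda\,\mathrm{Vol}(\Omega)\leq(1-\theta)\lambda\int_M\phi^2-m\int_E\phi^2\leq\frac12\left(\frac{\alpha}{2k}\right)^\alpha\int_\Sigma H_+^{1+\alpha}.
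\end{equation}
Finally, $\sqrt m/\alpha=(n-1)/\sqrt{n-2}\geq\sqrt n$, $5\theta\leq1$, and $\ln\frac n4\leq\frac{n-1}{4}$. Therefore
\begin{equation*}
2\left(\frac{2k}{\alpha}\right)^\alpha\geq10\,\theta\left(\frac{\sqrt n}{2}\right)^\alpha=5\theta\sqrt n\left(\frac n4\right)^{-\frac{1}{2(n-1)}}\geq5\theta\sqrt n\,e^{-1/8}\geq\frac78\cdot5\theta\sqrt n,
\end{equation*}
and \eqref{final} yields
\begin{equation*}
\frac{7}{10}\sqrt n\cdot5\theta\lambda\,\mathrm{Vol}(\Omega)\leq\int_\Sigma H_+^{1+\alpha}.
\end{equation*}
As $5\theta\lambda=\min\{\lambda,\ 5(\lambda-n+2)\}$ and $1+\alpha=\frac{2n-3}{n-1}$, this is the asserted inequality.
\end{proof}

\end{document}
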